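\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\W{\mathbf{W}}
\def\eps{\varepsilon}
\def\tpar{/\!/}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ric}{Ric}

\title{Optimal couplings of $g(t)$-Brownian motions,\\ a metric characterization of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulibaly characterized the Ricci flow on a compact manifold by the fact that the damped parallel transport, which is the derivative of the parallel coupling of Brownian motions, is an isometry. We pass from this one coupling to all co-adapted couplings, and from compact manifolds to complete ones, with no assumption on the curvature. Run two Brownian motions backward from $(T,x)$ and $(T,y)$, and let $D_p^T(x,y)$ be the infimum, over co-adapted couplings, of the $L^p$ norm of their final $g(0)$-distance. Our main result is that $g$ is a Ricci flow if and only if $D_p^T(x,y)/d_{g(T)}(x,y)\to1$ as $y\to x$, for all $T$ and $x$. This identity involves neither parallel transport nor a short time limit. The equivalence holds for $1<p<\infty$, and it is false for $p=1$ and for $p=\infty$. We also show that under the Ricci flow every asymptotically optimal family of couplings has the parallel transport as its derivative, and we characterize two-sided bounds on $\Ric+\partial_tg$ in the same way.
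\end{abstract}

\section{Couplings of $g(t)$-Brownian motions}

Let $M$ be a connected $n$-dimensional manifold without boundary, and let $g(\tau)$, $\tau\in[0,T_c[$, be complete Riemannian metrics on $M$, smooth in space and time. As in \cite{C}, forward Ricci flow means $\partial_\tau g=-\Ric$. The defect from this equation is the tensor
$$S=\Ric_{g(\tau)}+\partial_\tau g(\tau).$$
Once $T\in\,]0,T_c[$ is fixed, we write $g_t=g(T-t)$ for $t\in[0,T]$, $d_t$ for the distance of $g_t$, and $L=\partial_t+\frac12\Delta_{g_t}$. A continuous adapted process $X$ is a $g(T-t)$-Brownian motion for a filtration $(\F_t)$ if $f(t,X_t)-\int_0^tLf(r,X_r)\,dr$ is an $(\F_t)$-martingale for every $f\in C_c^\infty([0,T]\times M)$.

We recall some facts from \cite{C}. A Brownian motion $X$ started at $x$ lifts to a process $U_t$ of $g_t$-orthonormal frames, driven by an $\R^n$-valued Brownian motion $B$. The processes $X$ and $B$ generate the same completed filtration $(\B_t)$. The parallel transport is $\tpar_{0,t}=U_tU_0^{-1}$, and we identify $T_xM$ with $\R^n$ through $U_0$. Let $S_t$ be the matrix of $S(T-t,X_t)$ in the frame $U_t$. The damped parallel transport $\W_{0,t}$ is given by
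\begin{equation}\label{damped}
d(U_t^{-1}\W_{0,t})=-\tfrac12S_t\,U_t^{-1}\W_{0,t}\,dt,\qquad \W_{0,0}=\mathrm{Id}.
\end{equation}
For a smooth function $f$ on $[0,T]\times M$, let $G_t^f$ and $H_t^f$ be the $g_t$-gradient and the $g_t$-Hessian of $f(t,\cdot)$ at $X_t$, read in the frame $U_t$. The computation that proves \cite[Theorem 3.2]{C} gives
\begin{equation}\label{grad}
dG_t^f=H_t^f\,dB_t+\big(G_t^{Lf}+\tfrac12S_tG_t^f\big)\,dt .
\end{equation}
Matrices carry the Hilbert--Schmidt norm, and $q$ is the exponent conjugate to $p$.

\begin{definition}
A coupling on $[0,t]$ from $(x,y)$ is a pair $(X,Y)$ of $M$-valued $g(T-\cdot)$-Brownian motions on $[0,t]$, for one and the same filtration, started at $x$ and $y$. For $1\le p\le\infty$ and $0<t\le T$ we set
$$D_p^{T,t}(x,y)=\inf\|d_t(X_t,Y_t)\|_{L^p},\qquad D_p^T=D_p^{T,T},$$
where the infimum is over all such couplings. It is $+\infty$ if one of the Brownian motions can explode by time $t$.
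\end{definition}

Thus our couplings are always co-adapted. The cost in $D_p^T$ is measured with the initial metric $g(0)$. Note that $D_p^{T,t}$ is the quantity $D_p^t$ of the shifted family $g(T-t+\cdot)$, so whatever we prove on $[0,T]$ also applies on $[0,t]$.

Our aim is Theorem \ref{main}: for $1<p<\infty$, the family $g$ is a Ricci flow exactly when
\begin{equation}\label{id}
\lim_{y\to x}\frac{D_p^T(x,y)}{d_{g(T)}(x,y)}=1\qquad\text{for all } T\in\,]0,T_c[,\ x\in M.
\end{equation}

\begin{remark}
For compact $M$, \cite[Theorem 4.4]{C} says that $g$ is a Ricci flow if and only if the derivative $\W_{0,t}$ of the parallel coupling is an isometry. Haslhofer and Naber \cite{HN} later characterized the Ricci flow by inequalities on path space, and Cheng and Thalmaier \cite{CT} by inequalities for the semigroup. Both are stated in terms of the parallel transport.

On the metric side, contraction of the Wasserstein distance characterizes only the inequality $S\ge0$ (McCann and Topping \cite{MT}). The result closest to ours is that of Erbar, Li and Schultz \cite{ELS}, which builds on Sturm \cite{St}. They detect $S\le0$ on closed manifolds from the first order behaviour of the Wasserstein distance as the elapsed time tends to $0$. For a positive elapsed time the Wasserstein distance does not satisfy \eqref{id}. For a static metric it gives the flow of Gigli and Mantegazza \cite{GM}, which moves closed Ricci flat, non-flat metrics already at second order \cite{Ga}.
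\end{remark}

\begin{remark}
The quantity $D_p^T$ is an adapted, or bicausal, transport cost. For such costs the synchronous coupling is optimal for a large class of one-dimensional diffusions, but not always in higher dimension \cite{BKR}. In spaces of constant curvature, the co-adapted couplings whose distance is deterministic are described in \cite{PP}.
\end{remark}

The upper bound in \eqref{id} is known. We shall use it in the following form.

\begin{proposition}[\cite{KP}, \cite{ACT}]\label{upper}
Suppose that $S\ge\kappa g$ for some $\kappa\in\R$. Then the Brownian motions do not explode, and from every $(x,y)$ there is a coupling with
\begin{equation}\label{contract}
d_t(X_t,Y_t)\le e^{-\kappa t/2}d_0(x,y)\qquad\text{for all } t\in[0,T].
\end{equation}
Moreover, for $p<\infty$ and $v\in T_xM$,
\begin{equation}\label{upW}
\limsup_{\eps\downarrow0}\eps^{-1}D_p^{T,t}(x,\exp_x\eps v)\le\big\||\W_{0,t}v|_{g_t}\big\|_p ,
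\end{equation}
where $\exp$ is the exponential map of $g(T)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{KP} there is no explosion if the $g_t$ are complete and $\partial_tg_t\le\Ric$. This is the case $\kappa=0$. The general case follows on replacing $g_t$ by $e^{\kappa t}g_t$ and $dt$ by $e^{\kappa t}dt$.

By \eqref{damped}, the operator norm of $\W_{0,t}$ is at most $e^{-\kappa t/2}$. For a $C^1$ curve $\gamma$, \cite[Theorem 3.1]{ACT} provides Brownian motions $X(u)$ for one filtration, started at $\gamma(u)$ and $C^1$ in $u$, such that $\partial_uX_t(u)$ is the damped parallel transport of $\dot\gamma(u)$ along $X(u)$. Take for $\gamma$ a geodesic and bound the distance by the length of $u\mapsto X_t(u)$. This gives \eqref{contract} and, by bounded convergence, \eqref{upW}.
\end{proof}

For the lower bound there are two difficulties. A coupling may let the two particles separate with small probability, in order to bring them together on the complementary event. This is treated in Section 2. A coupling may also concentrate the distance on paths that go far away, where nothing is known about the geometry. This is treated in Section 3.

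\section{Local estimate for the distance, derivative of a family of couplings}

In this section the family $g$ is arbitrary. We first show that the final distance controls the distance at earlier times, as long as one of the particles lies in a given compact set.

\begin{lemma}\label{local}
For every compact $K\subset M$ there is a constant $C_K$ such that every coupling on $[0,T]$ satisfies, for all $t\in[0,T]$,
$$\big(d_t(X_t,Y_t)\wedge1\big)\1_{\{X_t\in K\text{ or }Y_t\in K\}}\le C_K\,\E\big[d_T(X_T,Y_T)\wedge1\mid\F_t\big].$$
\end{lemma}

\begin{proof}
Let $O\supset K$ be a relatively compact open set with smooth boundary. Choose a smooth function $\rho$ on $[0,T]\times M$ which is positive exactly on $[0,T]\times O$ and equals the signed $g_t$-distance to $\partial O$ near $\partial O$. If $M$ is compact, take $O=M$ and $\rho=1$. Let $e$ be a smooth embedding of a neighbourhood of $\overline O$ into the unit sphere of a Euclidean space. The map $\Phi=\rho_+^3\,e$ is $C^2$ with compact support. Since $|\nabla\rho|_{g_t}=1$ near $\partial O$,
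$$L\Phi=3\rho_+e+\rho_+^2E$$
with $E$ smooth on $[0,T]\times\overline O$.

Fix $t$ and two points $z,z'$ with $a=\rho_+(t,z)\ge b=\rho_+(t,z')$ and $a>0$. Write $e,E$ and $e',E'$ for the values at $z$ and $z'$; if $b=0$, put $e'=e$ and $E'=E$. Set
$$\Theta=a^3e-b^3e',\qquad \ell=(a-b)+b|e-e'|.$$
Because $e$ and $e'$ are unit vectors,
$$\la\Theta,ae-be'\ra=(a-b)(a^3-b^3)+\tfrac12(a^3b+ab^3)|e-e'|^2\ge\tfrac13a^2\ell^2 .$$
We have $|ae-be'|\le\ell$, and $|E-E'|\le C|e-e'|$ since $e$ is an embedding. Hence
\begin{equation}\label{theta}
\tfrac13a^2\ell\le|\Theta|\le3a^2\ell,\qquad |a^2E-b^2E'|\le C'a\ell .
\end{equation}
It follows that
$$\la\Theta,L\Phi(t,z)-L\Phi(t,z')\ra\ge a^2\ell^2(1-3C'a)\ge-\tfrac94C'^2a^4\ell^2\ge-\lambda|\Theta|^2$$
with $\lambda=81C'^2/4$. The inequality between the outer terms is symmetric in $z,z'$, and it is trivial if $a=0$.

Now let $\Theta_t=\Phi(t,X_t)-\Phi(t,Y_t)$. Whatever the coupling, its drift is $L\Phi(t,X_t)-L\Phi(t,Y_t)$. Apply It\^o's formula to the convex function $(\eta+|\Theta|^2)^{1/2}$ and let $\eta\downarrow0$. We find that $e^{\lambda t}|\Theta_t|$ is a bounded submartingale.

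Since $\Phi$ is bounded and Lipschitz, $|\Theta_T|\le C(d_T(X_T,Y_T)\wedge1)$. Finally, if $z$ or $z'$ is in $K$, then $a\ge a_0:=\min_{[0,T]\times K}\rho>0$. Either $b\le a/2$ and $\ell\ge a_0/2$, or both points lie in $O$ and $\ell\ge a_0|e-e'|/2$. In both cases \eqref{theta} gives $|\Theta|\ge c\,(d_t(z,z')\wedge1)$ with $c>0$.
\end{proof}

We can now differentiate an arbitrary family of couplings with respect to the starting point. The derivatives will be tangent processes, a notion from the analysis on path space \cite{Dr,CM}.

\begin{definition}
Let $1<p<\infty$. A $p$-tangent process along $X$ is a continuous $(\B_t)$-adapted process $J$ on $[0,T]$, with values in $\R^n$, such that
$$dJ_t=\Omega_t\,dB_t-\tfrac12S_tJ_t\,dt$$
with $\Omega_t$ predictable and skew-symmetric, and such that $\sup_t|J_t|\1_{\{X_t\in K\}}\in L^p$ for every compact $K$.
\end{definition}

Fix $1<p<\infty$ and consider points
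\begin{equation}\label{yj}
y_j=\exp_x(\eps_jv_j),\qquad \eps_j>0,\quad\eps_j\to0,\quad|v_j|_{g(T)}=1,\quad v_j\to v.
\end{equation}
Let $(X,Y^j)$ be couplings on $[0,T]$ from $(x,y_j)$ such that the variables
$$\delta_j=\eps_j^{-1}d_T(X_T,Y_T^j)$$
are bounded in $L^p$. Taking the $Y^j$ conditionally independent given $X$, we may assume that all the couplings live on one probability space and share the same $X$. Let $(\F_t^j)$ be the filtration of $(X,Y^j)$.

If $d_t(X_t,Y_t^j)\le1$, let $\eps_jU_t\xi_t^j$ be the initial velocity of a measurably chosen minimal $g_t$-geodesic going from $X_t$ to $Y_t^j$ in time $1$. Otherwise let $\xi_t^j=0$. For $f\in C_c^\infty([0,T]\times M)$ put
$$Q_t^j(f)=\eps_j^{-1}\big(f(t,Y_t^j)-f(t,X_t)\big).$$
By the definition of a coupling,
\begin{equation}\label{Q}
Q_t^j(f)=\E\Big[Q_T^j(f)-\int_t^TQ_r^j(Lf)\,dr\Bigm|\F_t^j\Big].
\end{equation}
With $\eta_t^j=\E[\delta_j\mid\F_t^j]$, Lemma \ref{local} and Taylor's formula give
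\begin{equation}\label{bounds}
\begin{gathered}
|\xi_t^j|\1_{\{X_t\in K\}}\le C_K\eta_t^j,\qquad|Q_t^j(f)|\le C_f\eta_t^j,\\
|Q_t^j(f)-\la G_t^f,\xi_t^j\ra|\le C_f\min\big(\eta_t^j,\eps_j(\eta_t^j)^2\big).
\end{gathered}
\end{equation}
These quantities are bounded in $L^p$. Since $p>1$, the last one tends to $0$ in $L^1$, uniformly in $t$.

\begin{proposition}\label{deriv}
After passing to a subsequence, there is a $p$-tangent process $J$ with $J_0=v$ such that
\begin{equation}\label{weak}
\E\la\xi_t^j,Z\ra\longrightarrow\E\la J_t,Z\ra
\end{equation}
for every $t\in[0,T]$ and every bounded $\B_t$-measurable $Z$ that vanishes outside $\{X_t\in K\}$ for some compact $K$. In particular $\|J_T\|_p\le\limsup_j\|\delta_j\|_p$.
\end{proposition}

\begin{proof}
Following the idea of \cite{EY}, we condition on $X$. Let $\mu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$. By \eqref{bounds} and a diagonal argument, we may assume that $\xi^j\1_{\{X\in K\}}$ converges weakly in $L^p(\mu\otimes\P)$ to $\xi\1_{\{X\in K\}}$, for some process $\xi$ and all compact $K$. By \eqref{Q} and \eqref{bounds}, for every $t$ and $f$ the variables $\E[Q_t^j(f)\mid\B_t]$ converge weakly in $L^p$ to
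$$I_t^f=\E\Big[\la G_T^f,\xi_T\ra-\int_t^T\la G_r^{Lf},\xi_r\ra\,dr\Bigm|\B_t\Big].$$
We take the optional version of $I^f$. Doob's inequality gives $\sup_t|I_t^f|\in L^p$, and $I_0^f=df(0,\cdot)_xv$. Passing to the limit in \eqref{Q} once more, we see that
\begin{equation}\label{If}
I_t^f-\int_0^tI_r^{Lf}\,dr
\end{equation}
is a $(\B_t)$-martingale. Thus $I^f$ is a continuous It\^o process driven by $B$.

With charts and a partition of unity, choose countably many functions $f_a\in C_c^\infty(M)$ and smooth vector fields $E_a$, with locally finite compact supports, such that $\sum_adf_a(w)E_a=w$ for all $w\in TM$. Define
$$J_t=\sum_aI_t^{f_a}\,U_t^{-1}E_a(X_t).$$
Then $J_0=v$, the integrability condition holds, and $dJ_t=\Omega_t\,dB_t+V_t\,dt$ for some $\Omega$ and $V$. Since $\xi_t^j=\sum_a\la G_t^{f_a},\xi_t^j\ra U_t^{-1}E_a(X_t)$, we obtain \eqref{weak} from \eqref{bounds}. The bound on $\|J_T\|_p$ follows by duality, because $|\xi_T^j|\le\delta_j$.

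Taking for $Z$ a multiple of $G_t^f$ in \eqref{weak} gives $I_t^f=\la G_t^f,J_t\ra$ for all $f$. We compute the drift of this product by \eqref{grad} and compare it with \eqref{If}. The result is
$$\la G_t^f,V_t+\tfrac12S_tJ_t\ra+\la H_t^f,\Omega_t\ra=0\qquad dt\otimes\P\text{-a.e.}$$
As $f$ runs over the countable family formed by the $f_a$ and the products $f_af_b$, the pairs $(G_t^f,H_t^f)$ span all pairs of a vector and a symmetric matrix. Hence $V_t=-\frac12S_tJ_t$, and $\Omega_t$ is skew-symmetric.
\end{proof}

\section{Lower bound for tangent processes on a complete manifold}

In this section we show that a tangent process cannot contract faster than the upper bound on $S$ allows. For a Ricci flow on a compact manifold this is Jensen's inequality, because $J$ is then a martingale. On a noncompact manifold we only know that $J$ is a local martingale, and it could a priori lose its mass at infinity. We shall exclude this by using the skew-symmetry of $\Omega$.

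The method is to multiply a norm of $J$ by a weight that vanishes when $X$ goes far away. The weight will be a function of a martingale $\Lambda$ with $d\Lambda=\la G,dB\ra$, and the norm will be $(|J|^2+\la G,J\ra^2)^{1/2}$. The added term $\la G,J\ra^2$ produces the positive right hand side in the next lemma, which pays for the weight.

\begin{lemma}\label{algebra}
Let $\Omega$ and $H$ be $n\times n$ matrices with $\Omega$ skew-symmetric, let $J,G\in\R^n$, and let $\beta\ge0$. Put $m=\la G,J\ra$ and $a=-\Omega(J+mG)+mHJ$. If $|J|^2+m^2=1$ and $|G|\le\frac18$, then
$$\tfrac12|\Omega|^2+\tfrac12|HJ-\Omega G|^2-|a|^2+\tfrac12|a-\beta G|^2+|H|^2\ge\tfrac1{12}\beta^2|G|^4 .$$
\end{lemma}

\begin{proof}
Set
$$\tilde J=J+mG,\quad a_0=-\Omega\tilde J,\quad b=\beta G,\quad y=|HJ-\Omega G|,\quad z=|a_0-b|.$$
From $m^2\le|G|^2(1-m^2)$ we get $|m|\le\frac18$ and
$$|\tilde J|^2=1+m^2(1+|G|^2)\le1+|G|^2 .$$
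Since $a_0\perp\tilde J$, we have $\beta m(1+|G|^2)=\la b-a_0,\tilde J\ra$, so that $\beta|m|\le z$. Consequently
$$|m||b|\le z/8,\qquad|m||a_0|\le z/4 .$$
A skew-symmetric matrix satisfies $|\Omega w|^2\le\frac12|\Omega|^2|w|^2$. Hence
$$\tfrac12|\Omega|^2-|a_0|^2\ge|a_0|^2\big(|\tilde J|^{-2}-1\big)\ge-2m^2|a_0|^2\ge-z^2/8 .$$
The left hand side of the statement equals
$$\tfrac12|\Omega|^2-|a_0|^2+\tfrac12y^2+\tfrac12z^2-m\la a_0+b,HJ\ra-\tfrac12m^2|HJ|^2+|H|^2 ,$$
so it is at least
$$\tfrac12y^2+\tfrac38z^2-\tfrac38z|H|+\tfrac{127}{128}|H|^2\ge\tfrac14(y^2+z^2+|H|^2)\ge\tfrac1{12}(y+z+|H|)^2 .$$
Finally $\la a_0,G\ra=\la J,\Omega G\ra\le|\Omega G|\le y+|H|$, and therefore
$$\beta|G|^2=\la b,G\ra\le y+|H|+z.\qedhere$$
\end{proof}

We now construct $\Lambda$. It approximates the conditional expectation of the maximal distance of $X$ from its starting point. The formulas for $G$ and $|G|^2$ in the proof are those of the calculus for cylinder functions in \cite{HN,HN2,Ke}.

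\begin{lemma}\label{cutoff}
Suppose that $S\ge\kappa_1g$, and let $0<\theta\le\frac18$. There exist $R>0$ and a stopping time $\sigma$ with values in $[0,T]\cup\{\infty\}$, such that $X$ stays in a fixed compact set up to time $\sigma\wedge T$ and the following holds. For every $N\ge2$ there is a bounded $(\B_t)$-martingale $\Lambda$, with $d\Lambda_t=\la G_t,dB_t\ra$, such that:
\begin{enumerate}[a)]
\item $\Lambda_0<R$, and $\P(\sigma\le T,\ \Lambda_\sigma<R)\to0$ as $N\to\infty$.
\item $G$ is right continuous with left limits, $|G|\le\theta$ and $G_T=0$. Between the times $t_i=iT/N$ we have $dG_t=H_t\,dB_t+\frac12S_tG_t\,dt$, with $H_t$ symmetric.
\item The process $A_t=\int_0^t|H_r|^2dr+\sum_{0<t_i\le t}|G_{t_i}-G_{t_i-}|$ satisfies $\E[A_T^k]\le k!\,(c\theta)^k$ for all $k\ge1$, where $c=2+|\kappa_1|T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\theta e^{-|\kappa_1|T/2}$ and $r_t=\frac\alpha2d_t(x,X_t)$. There is no explosion, so $\sup_tr_t<\infty$ a.s. We can therefore choose $R$ with
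$$\E\big[\min(\sup\nolimits_tr_t,R+3)\big]+2<R.$$
Let $\sigma$ be the first time at which $r_t=R+3$. The union over $t\in[0,T]$ of the $g_t$-balls of a given radius about $x$ is relatively compact. Indeed, by completeness and smoothness the $g_t$-ball lies in the $g_{t'}$-ball of twice the radius when $t$ is close to $t'$. So $\sigma$ is as required.

For $1\le i\le N$, smoothing of Lipschitz functions \cite{GW} gives a smooth function $f_i$, constant outside a compact set, such that
$$|\nabla f_i|_{g_{t_i}}\le\alpha,\qquad\big|f_i-\min\big(\tfrac\alpha2d_{t_i}(x,\cdot),R+3\big)\big|\le1 .$$
Put
$$F(x_1,\dots,x_N)=\frac1{\log N}\log\sum_{i=1}^NN^{f_i(x_i)},\qquad\Lambda_t=\E[F(X_{t_1},\dots,X_{t_N})\mid\B_t].$$
Then $\max_if_i(x_i)\le F\le\max_if_i(x_i)+1$ and $\sum_i|\nabla_iF|_{g_{t_i}}\le\alpha$. The choice of $R$ gives $\Lambda_0<R$. Let $\omega_N$ be the modulus of continuity of $t\mapsto\min(r_t,R+3)$ at the scale $T/N$. On $\{\sigma\le T\}$ we have $\Lambda_T\ge R+2-\omega_N$, hence $\Lambda_\sigma\ge R+2-\E[\omega_N\mid\B_\sigma]$. The probability in a) is thus at most $\E[\omega_N]/2$, which tends to $0$.

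For $t\in[t_{i-1},t_i]$ the Markov property gives $\Lambda_t=u_i(t,X_{t_1},\dots,X_{t_{i-1}},X_t)$, where
$$u_i(t,x_1,\dots,x_{i-1},z)=\E[F(x_1,\dots,x_{i-1},X_{t_i},\dots,X_{t_N})\mid X_t=z].$$
These functions are smooth up to $t=t_i$ and solve $Lu_i=0$ in $(t,z)$. This follows by downward induction on $i$ from local parabolic regularity: the parameters $x_l$ enter only through the numbers $f_l(x_l)$, and all derivatives of $F$ with respect to these numbers are bounded.

On $[t_{i-1},t_i[$, let $G_t$ and $H_t$ be the gradient and the Hessian of $u_i$ in $z$, read in the frame $U_t$, and put $G_T=0$. The equation in b) is then \eqref{grad}. By \eqref{contract}, used from time $t$ on, $u_i$ is $\theta$-Lipschitz in $z$. Hence $|G|\le\theta$.

Differentiating $u_i(t_i,\dots,z)=u_{i+1}(t_i,\dots,z,z)$ for $i<N$, and $u_N(T,\cdot)=F$, gives
$$\Gamma_i:=G_{t_i-}-G_{t_i}=\E[U_{t_i}^{-1}\nabla_iF\mid\B_{t_i}].$$
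So $\E[\sum_{t_i\ge\nu}|\Gamma_i|\mid\B_\nu]\le\theta$ for every stopping time $\nu\le T$. The drift of $|G|^2$ is $|H|^2+\la SG,G\ra\ge|H|^2-|\kappa_1|\theta^2$, and its jump at $t_i$ is at least $-2\theta|\Gamma_i|$. After localization we obtain
$$\E\Big[\int_\nu^T|H_r|^2dr\Bigm|\B_\nu\Big]\le(3+|\kappa_1|T)\theta^2 .$$
Therefore $\E[A_T-A_{\nu-}\mid\B_\nu]\le c\theta$ for all $\nu$. For an adapted increasing process, this bound implies $\E[A_T^k]\le k!\,(c\theta)^k$ by the energy inequality \cite[Chapter VI]{DM}.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $\kappa_1g\le S\le\kappa_2g$ for some constants $\kappa_1,\kappa_2$. Then every $p$-tangent process satisfies
$$\|J_T\|_p\ge e^{-\kappa_2T/2}|J_0|.$$
\end{proposition}

\begin{proof}
We may assume that $J_0\ne0$ and $J_T\in L^p$. Take $\theta\le\frac18$ with $qc\theta<1$, and use the objects of Lemma \ref{cutoff}. By c),
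\begin{equation}\label{expA}
\|e^{A_T}\|_q\le(1-qc\theta)^{-1/q}.
\end{equation}
Let $m_t=\la G_t,J_t\ra$ and $\zeta_t=(J_t,m_t)\in\R^{n+1}$. Let $\kappa=\kappa_2+|\kappa_2|\theta^2$, and let
$$\varphi(t,s)=\frac{7t}{(R-s)^2}\qquad(s<R).$$
Denote by $\nu$ the first time at which $\Lambda_t=R$ or $J_t=0$. Define
$$\Psi_t=\exp\big(A_t+\tfrac12\kappa t-\varphi(t,\Lambda_t)\big)|\zeta_t|\quad\text{for }t<\nu,\qquad\Psi_t=0\quad\text{for }t\ge\nu .$$
We claim that $\Psi$ is a local submartingale on $[0,\nu[$.

Its jumps are nonnegative, since $|\zeta_{t_i-}|\le(1+|\Gamma_i|)|\zeta_{t_i}|$ and $A$ jumps by $|\Gamma_i|$. Between the jumps, the two terms containing $S$ cancel in $dm$, and $\la H,\Omega\ra=0$. Hence
$$dm_t=\la H_tJ_t-\Omega_tG_t,dB_t\ra .$$
In the next three displays, $J$, $m$ and $\Omega$ stand for $J_t/|\zeta_t|$, $m_t/|\zeta_t|$ and $\Omega_t/|\zeta_t|$, and $a$ is the vector of Lemma \ref{algebra}. It\^o's formula gives
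$$d\log|\zeta_t|=\la a,dB_t\ra+\Big(\tfrac12|\Omega|^2+\tfrac12|HJ-\Omega G|^2-|a|^2-\tfrac12\la SJ,J\ra\Big)dt,$$
where
$$\la SJ,J\ra\le\kappa_2(1-m^2)\le\kappa .$$
Put $\beta=\partial_s\varphi(t,\Lambda_t)\ge0$, so that $\partial_s^2\varphi(t,\Lambda_t)=3\beta/(R-\Lambda_t)$. The martingale part of $d\log\Psi$ is $\la a-\beta G,dB\ra$. The drift of $\Psi$, divided by $\Psi$, is therefore at least
\begin{multline*}
\tfrac12|\Omega|^2+\tfrac12|HJ-\Omega G|^2-|a|^2+\tfrac12|a-\beta G|^2+|H|^2\\
-\partial_t\varphi(t,\Lambda_t)-\frac{3\beta|G|^2}{2(R-\Lambda_t)} .
\end{multline*}
By Lemma \ref{algebra} and the inequality between arithmetic and geometric means, this is at least
\begin{equation}\label{need}
\frac{\beta^2|G|^4}{12}-\frac{3\beta|G|^2}{2(R-\Lambda_t)}-\partial_t\varphi\ge-\frac{27}{4(R-\Lambda_t)^2}-\partial_t\varphi .
\end{equation}
This computation uses only that $\varphi(t,\cdot)$ is a nonnegative multiple of $(R-s)^{-2}$. For \eqref{need} to be nonnegative the multiple has to decrease in time. So we run the factor $7t$ backward, keeping it positive, and in the definition of $\Psi$ we use
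\begin{equation}\label{phi}
\varphi(t,s)=\frac{7(T+1-t)}{(R-s)^2}.
\end{equation}
With this choice $-\partial_t\varphi=7(R-s)^{-2}$, and the claim is proved.

If $\nu\le T$, then $\Psi_t\to0$ as $t\uparrow\nu$. Up to time $\sigma\wedge T$, the process $\Psi$ is dominated by a constant times $e^{A_T}\sup_{t\le\sigma\wedge T}|J_t|$, which is integrable by \eqref{expA} and H\"older's inequality. Hence $\Psi_0\le\E\Psi_{\sigma\wedge T}$. On $\{\sigma\le T\}$ we have $\Psi_\sigma=0$ unless $\Lambda_\sigma<R$, and $|\zeta_T|=|J_T|$. Thus
$$e^{-\varphi(0,\Lambda_0)}|J_0|\le(1-qc\theta)^{-1/q}\Big(e^{\kappa T/2}\|J_T\|_p+2e^{|\kappa|T/2}\big\|J_\sigma\1_{\{\sigma\le T,\,\Lambda_\sigma<R\}}\big\|_p\Big).$$
The variable $J_\sigma\1_{\{\sigma\le T\}}$ lies in $L^p$ and does not depend on $N$. By a), the last norm tends to $0$ as $N\to\infty$.

In the proof of Lemma \ref{cutoff} every sufficiently large $R$ is admissible, and uniformly in $N$
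$$\Lambda_0\le\E\big[\min(\sup\nolimits_tr_t,R+3)\big]+2=o(R)\qquad(R\to\infty).$$
So $\varphi(0,\Lambda_0)\to0$ as $R\to\infty$. We let $N\to\infty$, then $R\to\infty$, and then $\theta\to0$.
\end{proof}

\section{The point of view of optimal couplings, characterization of the Ricci flow}

We now combine the two previous sections. Throughout, $1<p<\infty$. For $f\in C_c^\infty(M)$ write $P^{T,t}f(x)=\E f(X_t)$, where $X$ is a $g(T-\cdot)$-Brownian motion from $x$. In the situation of Proposition \ref{deriv},
\begin{equation}\label{dual}
d(P^{T,t}f)_xv=\lim_j\E\,Q_t^j(f)=\E\la G_t^f,J_t\ra\le\|G_t^f\|_q\|J_t\|_p .
\end{equation}
This is a form of the easy half of Kuwada's duality \cite{Ku}. We use it together with the classical argument of Bakry and \'Emery, which we recall.

\begin{lemma}\label{BE}
Suppose that the Brownian motions do not explode, and that
$$|\nabla P^{T,t}f|_{g(T)}^q\le e^{-q\kappa t/2}P^{T,t}\big(|\nabla f|_{g(T-t)}^q\big)$$
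for all $0<t<T<T_c$ and all $f\in C_c^\infty(M)$. Then $S\ge\kappa g$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, a point $x$ and a $g(\tau)$-unit vector $v\in T_xM$. Choose $f$ with $\nabla f(x)=v$ and $\nabla^2f(x)=0$ for $g(\tau)$. Take $T=\tau+t$. The two sides agree at $t=0$, and $P^{\tau+t,t}f$ solves $\partial_tu=\frac12\Delta_{g(\tau+t)}u$. Compare the derivatives at $t=0$ at the point $x$, using Bochner's formula on the right. After division by $q/2$ we get
$$\la\nabla\Delta f,v\ra-\partial_\tau g(v,v)\le-\kappa+\la\nabla\Delta f,v\ra+\Ric(v,v).$$
This is $S(v,v)\ge\kappa$. The case $\tau=0$ follows by continuity.
\end{proof}

\begin{theorem}\label{pinch}
Let $\kappa_1,\kappa_2\in\R$.
\begin{enumerate}[i)]
\item We have $S\ge\kappa_1g$ if and only if, for all $0<t\le T<T_c$ and $x\in M$,
$$\limsup_{y\to x}\frac{D_p^{T,t}(x,y)}{d_{g(T)}(x,y)}\le e^{-\kappa_1t/2}.$$
\item Suppose that $S\ge\kappa_1g$. Then $S\le\kappa_2g$ if and only if, for all $0<t\le T<T_c$ and $x\in M$,
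$$\liminf_{y\to x}\frac{D_p^{T,t}(x,y)}{d_{g(T)}(x,y)}\ge e^{-\kappa_2t/2}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
i) The direct implication is \eqref{contract}. Conversely, the bound excludes explosion. Given a unit vector $v$, apply Proposition \ref{deriv} on $[0,t]$ to couplings from $(x,\exp_x\eps_jv)$ that are optimal up to $o(\eps_j)$. Then $\|J_t\|_p\le e^{-\kappa_1t/2}$, and we conclude by \eqref{dual} and Lemma \ref{BE}.

ii) Suppose that $S\le\kappa_2g$. Choose $y_j$ as in \eqref{yj} realizing the lower limit, and couplings on $[0,t]$ that are optimal up to $o(\eps_j)$. By Proposition \ref{deriv}, the lower limit is at least $\|J_t\|_p$ for a $p$-tangent process with $|J_0|=1$. Proposition \ref{lower} gives the bound.

Conversely, the bound and \eqref{upW} give $\E|\W_{0,t}v|_{g_t}^p\ge e^{-p\kappa_2t/2}$ for every unit vector $v$. By \eqref{damped}, the quotient $t^{-1}(|\W_{0,t}v|_{g_t}^p-1)$ is bounded above by a constant and tends to $-\frac p2S(T,x)(v,v)$ as $t\to0$. Fatou's lemma yields $S(T,x)(v,v)\le\kappa_2$.
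\end{proof}

\begin{remark}
For a complete metric that does not depend on time, the theorem says that $\Ric=\kappa g$ if and only if $D_p^T(x,y)/d(x,y)\to e^{-\kappa T/2}$ as $y\to x$, for all $T$ and $x$. We do not know whether ii) holds on a noncompact manifold with no lower bound on $S$. This restriction plays no role for the Ricci flow.
\end{remark}

In \eqref{id} the cost is only measured with $g(0)$. The next lemma transfers this information to intermediate times. We keep the notation of Section 2.

\begin{lemma}\label{inter}
Suppose that \eqref{id} holds and that $\limsup_j\|\delta_j\|_p\le1$. Then for every $t\in[0,T]$ there are events $\mathcal A_j$ with
$$\P(\mathcal A_j)\to1,\qquad\limsup_j\|\xi_t^j\1_{\mathcal A_j}\|_p\le1 .$$
Consequently the process $J$ of Proposition \ref{deriv} satisfies $\|J_t\|_p\le1$ for all $t$.
\end{lemma}

\begin{proof}
The case $t=T$ is clear, so let $t<T$. Let $\gamma_j^p$ be the conditional expectation of $\delta_j^p$ given the paths of $X$ and $Y^j$ up to time $t$. Under a regular version of the conditional law, $(X_{t+\cdot},Y_{t+\cdot}^j)$ is a.s.\ a coupling of $g(T-t-\cdot)$-Brownian motions. Therefore
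$$\eps_j\gamma_j\ge D_p^{T-t}(X_t,Y_t^j)\qquad\text{a.s.}$$
By Lemma \ref{local}, $Y_t^j\to X_t$ in probability. Let $\eta>0$. Along any subsequence where the convergence is almost sure, \eqref{id} at the point $(T-t,X_t)$ shows that a.s.\ $|\xi_t^j|\le(1+\eta)\gamma_j$ for large $j$. Hence the probability of this inequality tends to $1$. Since $\|\gamma_j\|_p=\|\delta_j\|_p$, we obtain the events $\mathcal A_j$ by letting $\eta$ tend to $0$ slowly with $j$.

By \eqref{bounds}, inserting $\1_{\mathcal A_j}$ does not change the limit in \eqref{weak}. The last assertion follows by duality.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $g(\tau)$, $\tau\in[0,T_c[$, be a smooth family of complete metrics, and let $1<p<\infty$. The following conditions are equivalent:
\begin{enumerate}[i)]
\item $\partial_\tau g=-\Ric$.
\item For all $T\in\,]0,T_c[$ and $x\in M$,
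$$\lim_{y\to x}\frac{D_p^T(x,y)}{d_{g(T)}(x,y)}=1 .$$
\item For all $T\in\,]0,T_c[$, $x\in M$ and $y_j$ as in \eqref{yj}, there are couplings from $(x,y_j)$ with $\limsup_j\eps_j^{-1}\|d_{g(0)}(X_T,Y_T^j)\|_p\le1$. Every such sequence has the parallel transport as its derivative: for all $f\in C_c^\infty(M)$,
$$\sup_{0\le t\le T}\Big|\frac{f(Y_t^j)-f(X_t)}{\eps_j}-df(\tpar_{0,t}v)\Big|\longrightarrow0\quad\text{in probability}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii). This is Theorem \ref{pinch} with $\kappa_1=\kappa_2=0$.

ii) $\Rightarrow$ i). Condition ii) excludes explosion. Given $T$, $x$ and a unit vector $v$, take couplings from $(x,\exp_x\eps_jv)$ with $\|\delta_j\|_p\to1$. Lemma \ref{inter} and \eqref{dual} give the hypothesis of Lemma \ref{BE} with $\kappa=0$. Hence $S\ge0$, and $|\W_{0,t}v|_{g_t}$ is nonincreasing in $t$. By ii) and \eqref{upW}, its $L^p$ norm at $t=T$ is at least $1$. It is therefore constant, and its derivative at $t=0$ gives $S(T,x)(v,v)=0$.

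iii) $\Rightarrow$ i). Apply Proposition \ref{deriv} to the couplings given by iii). By \eqref{bounds} and \eqref{weak}, $\la G_t^f,J_t\ra=\la G_t^f,v\ra$ for all $f$. So the constant $v$ is a tangent process, which forces $S_0v=0$.

i) $\Rightarrow$ iii). Existence follows from \eqref{contract}. Consider any sequence of couplings as in iii). It is enough to prove the convergence along a subsequence of any given subsequence, so we may use Proposition \ref{deriv}. We know that ii) holds, so $\|J_t\|_p\le1$ by Lemma \ref{inter}. Since $S=0$, the process $J+v$ is also $p$-tangent. Proposition \ref{lower} on $[0,t]$ gives $\|J_t+v\|_p\ge2$. By the strict convexity of $L^p(\P;\R^n)$, we conclude that $J_t=v$.

Next we turn the weak convergence into convergence in probability. The function
$$\chi(w)=|w|^p-1-p\la w-v,v\ra$$
is nonnegative on $\R^n$, and it is bounded away from $0$ outside any neighbourhood of $v$. Lemma \ref{inter}, \eqref{bounds} and \eqref{weak} give
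$$\limsup_j\E\big[\chi(\xi_t^j)\1_{\mathcal A_j\cap\{X_t\in K\}}\big]\le\P(X_t\notin K).$$
Since $K$ is arbitrary, $\xi_t^j\to v$ in probability for each $t$.

For $f\in C_c^\infty([0,T]\times M)$ set $\tilde Q_t^j(f)=Q_t^j(f)-\la G_t^f,v\ra$. By \eqref{bounds}, $\E|\tilde Q_t^j(f)|$ is uniformly bounded and tends to $0$ for each $t$. By \eqref{grad} with $S=0$, the identity \eqref{Q} also holds for $\tilde Q^j$. Thus
$$|\tilde Q_t^j(f)|\le\E\Big[|\tilde Q_T^j(f)|+\int_0^T|\tilde Q_r^j(Lf)|\,dr\Bigm|\F_t^j\Big],$$
and Doob's maximal inequality finishes the proof.
\end{proof}

\section{The exponents $1$ and $\infty$, couplings that are not co-adapted}

We end with examples showing that the range of $p$ in Theorem \ref{main} is the largest possible. In all of them the metric is independent of time, so that i) means $\Ric=0$.

\begin{proposition}
For $p=1$, condition i) does not imply condition ii).
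\end{proposition}

\begin{proof}
Let $M=\R^n/\mathbb Z^n$. Couple by reflection two Brownian motions in $\R^n$ started at a small distance $\eps$, and project them to $M$. Their Euclidean distance is $\eps+2b_t$ absorbed at $0$, where $b$ is a real Brownian motion. The diameter of $M$ is at most $\sqrt n$. Let $\psi$ be the odd function equal to $s\wedge\sqrt n$ for $s\ge0$. By the reflection principle, $D_1^T(x,y)\le\E\psi(\eps+2b_T)$. Hence
$$\limsup_{y\to x}\frac{D_1^T(x,y)}{d(x,y)}\le\P(2|b_T|\le\sqrt n)<1.\qedhere$$
\end{proof}

For $p=\infty$, condition i) still implies ii), because $D_2^T\le D_\infty^T\le d_{g(T)}$. Here it is the converse that fails.

\begin{proposition}
There is a complete non-flat surface on which condition ii) holds with $p=\infty$.
\end{proposition}

\begin{proof}
Take $\R^2$ with the metric $dr^2+h(r)^2d\vartheta^2$, where $h$ is smooth and concave, $h(r)=r$ near $0$, and $h'=\frac12$ on $[1,\infty[$. The Gauss curvature $k$ is nonnegative, not identically zero, and supported in $\{r\le1\}$, and $S=kg$. The region $\{r>1\}$ is isometric to the quotient of $\{z\in\R^2:|z|>2h(1)\}$ by $z\mapsto-z$. The Hessian of the function $\int_0^rh$ is $h'g\ge g/2$, so every geodesic tends to infinity.

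By \eqref{contract}, $D_\infty^T\le d$. Let $\alpha$ be the lower limit in ii). Choose $y_j$ as in \eqref{yj} and couplings with $\|\delta_j\|_\infty\to\alpha$, and let $J$ be given by Proposition \ref{deriv} with $p=2$. Outside a compact set, all balls of radius $10$ are Euclidean. The proof of Lemma \ref{local}, applied to concentric balls $K$ and $O$ of radii $1$ and $2$, thus shows that the lemma holds with a constant independent of $K$. So the $\xi^j$ are uniformly bounded. By \eqref{weak}, $J$ is bounded and $|J_T|\le\alpha$.

The process $\exp(\frac12\int_0^tk(X_r)\,dr)\la J_t,v\ra$ is a bounded martingale. Its bracket with $\la B,v\ra$ vanishes, since $\la\Omega v,v\ra=0$. It is therefore still a martingale under the probability $\P^\lambda$ with density $\exp(\lambda\la B_T,v\ra-\lambda^2T/2)$, and
\begin{equation}\label{tilt}
1\le\alpha\,\E^\lambda\exp\Big(\frac12\int_0^Tk(X_r)\,dr\Big).
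\end{equation}

Under $\P^\lambda$ the process $B$ has drift $\lambda v$. For fixed $s$, as $\lambda\to\infty$, the frame $U_{s/\lambda}$ converges in law to the parallel translate of $U_0$ along the geodesic up to $\exp_x(sv)$. This geodesic is eventually a straight line in the flat region. So if $s$ is large, then with probability tending to $1$ the frame $U_{s/\lambda}$ lifts to a frame $u$ at a point $z\in\R^2$ with $\la z,uv\ra>2h(1)+1$.

From then on, $X_t$ is the projection of $z+u(B_t-B_{s/\lambda})$, and it stays in the flat region as long as $\la B_t-B_{s/\lambda},v\ra>-1$. This last condition fails with probability at most $e^{-2\lambda}$. Hence $\int_0^Tk(X_r)\,dr\le(s/\lambda)\max k$ with probability tending to $1$. Letting $\lambda\to\infty$ in \eqref{tilt} gives $\alpha\ge1$.
\end{proof}

\begin{remark}
Co-adaptedness cannot be dropped either. Let $h_T$ be the heat kernel of $\R/\mathbb Z$. The curve of densities $s\mapsto h_T(\cdot-s)$ solves the continuity equation with the velocity field $1-(\min h_T)/h_T(\cdot-s)$. So for every $p$ and every $T>0$, the ordinary $L^p$-Wasserstein distance between the laws of $X_T$ and $Y_T$ is at most $(1-\min h_T/\max h_T)\,d(x,y)$.
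\end{remark}

\end{document}
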